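\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Tate conjecture for products of $K3$ surfaces]{The Tate conjecture for products of $K3$ surfaces over finitely generated fields}
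\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finitely generated field of characteristic $p>0$. We prove the Tate conjecture for the product of any two $K3$ surfaces over $k$, and for every power of a $K3$ surface over $k$. We also prove it for every product of $K3$ surfaces each of which is ordinary, supersingular, or of geometric Picard number not congruent to $2$ modulo $4$. The algebraic cycles come from recent preprints of OpenAI on the Kuga--Satake correspondence and the Hodge conjecture. Our contribution is a comparison of the monodromy group with the motivic Galois group, which applies in every finite height and every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Ito, Ito and Koshikawa \cite{IIK} constructed CM liftings of $K3$ surfaces of finite height over finite fields, and deduced the Tate conjecture for the square of a $K3$ surface over a finite field. The Tate conjecture concerns all finitely generated fields, and for divisors on $K3$ surfaces it is known in that generality \cite{MP,KM}.

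In this paper we extend the theorem on the square to general base fields, to distinct factors, and to more factors. Over any finitely generated field of characteristic $p>0$, we prove the Tate conjecture for the following varieties:
\begin{enumerate}
\item (see Theorem \ref{A}) the product of any two $K3$ surfaces;
\item (see Theorem \ref{B}) every power of a $K3$ surface;
\item (see Theorem \ref{C}) every product of $K3$ surfaces in which no factor has both height $2\le h\le 10$ and geometric Picard number $\equiv 2 \pmod 4$.
\end{enumerate}
There is no condition on $p$.

A $K3$ surface over a function field usually has non-commutative monodromy, so CM liftings are not available. Instead we show that the monodromy group is determined, up to its center, by its invariant alternating forms. These forms are endomorphisms of the Kuga--Satake abelian variety. The center, and the relations between different surfaces, are then controlled by Newton polygons.

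We first state the theorems. Then we discuss earlier work and sketch the proofs.

\subsection{The product of two $K3$ surfaces}

Let $k$ be a finitely generated field of characteristic $p>0$. We say that the \emph{Tate conjecture} holds in codimension $r$ for a smooth projective variety $V$ over $k$ if
\[
Z^r(V)\otimes_\Z\Q_\ell\longrightarrow H^{2r}_{\text{\'et}}(V_{\ol k},\Q_\ell(r))^{\Gal(k^{\mathrm{sep}}/k)}
\]
is surjective for every prime $\ell\ne p$. When $r$ is not mentioned, we mean every $r$.

\begin{thm}[see Section \ref{two}]\label{A}
The Tate conjecture holds for $X\times Y$ for any $K3$ surfaces $X$ and $Y$ over $k$. More generally, it holds for cycles of dimension or codimension at most $2$ on any product of $K3$ surfaces over $k$.
\end{thm}

The $\ell$-adic statement of \cite[Theorem 1.5]{IIK} is the case where $k$ is finite and $X=Y$.

\subsection{Powers and longer products}

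\begin{thm}[see Theorem \ref{single}]\label{B}
The Tate conjecture holds for $X^n$ for every $K3$ surface $X$ over $k$ and every $n\ge1$.
\end{thm}

\begin{thm}[see Section \ref{proofC}]\label{C}
Let $X_1,\dots,X_n$ be $K3$ surfaces over $k$, not necessarily distinct. Assume that each $X_i$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $X_i$ is ordinary or supersingular;
\item the Picard number of $X_{i,\ol k}$ is not congruent to $2$ modulo $4$;
\item $X_{i,\ol k}$ can be defined over $\ol\F_p$.
\end{enumerate}
Then the Tate conjecture holds for $X_1\times\dots\times X_n$.
\end{thm}

\begin{rem}
One expects Theorem \ref{C} to hold with no hypothesis. We do not prove this. Theorem \ref{criterion} gives a weaker sufficient condition in terms of monodromy, and Remark \ref{open} describes a configuration that our method does not reach.
\end{rem}

\subsection{Remarks on earlier work}

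Our proofs rely on three preprints released by OpenAI in 2026. They establish the algebraicity of the Kuga--Satake correspondence for complex $K3$ surfaces \cite{OKS}, the Hodge conjecture for CM abelian varieties \cite{OCM}, and the Hodge conjecture for products of complex $K3$ surfaces \cite{OPr}. We quote these results as Theorem \ref{input}. Theorem \ref{A} uses only the first, and Theorem \ref{B} only the first two.

Over finite fields, Zarhin \cite{Za96} treated powers of ordinary $K3$ surfaces, Yu and Yui \cite{YY} treated certain products, and Yang \cite{Ya} gave a second proof for squares when $p\ge5$. The case of all products over a finite field now follows at once from \cite{OKS,OCM}. In characteristic $0$, it follows from \cite{OPr} and the Mumford--Tate conjecture for such products \cite{Co}. Thus the new content of our theorems concerns fields of characteristic $p$ and positive transcendence degree.

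Over such fields the closest work is that of Jiang \cite{Ji}, who proved a characteristic $p$ Mumford--Tate conjecture for the ordinary locus in products of $\GSpin$ Shimura varieties. The equality of groups in the proof of Proposition \ref{ordinary} is essentially a case of that theorem. We include a proof of the form we need.

Over $\C$, the Kuga--Satake correspondence was used to produce cycles on powers and products of $K3$ surfaces by Varesco \cite{Va1,Va2}, and \cite{OQ} shows that its algebraicity implies the Hodge conjecture for all powers. In that setting the Mumford--Tate group is known by Zarhin's theorem \cite{Za83}. For non-ordinary surfaces in characteristic $p$ we need a substitute, which we obtain from Frobenius tori and Newton cocharacters, following ideas of Serre \cite{Se} and Pink \cite{Pi}.

\subsection{Outline of the proofs of the main theorems}

Let $T$ be the transcendental part of the cohomology of $X$, and $G$ the connected monodromy group. The algebra $\wedge^*T$ embeds, as a $G$-module, into the endomorphisms of $H^1$ of the Kuga--Satake abelian variety. Hence its invariants are algebraic. Together with a comparison of Frobenius eigenvalues, this gives Theorem \ref{A}.

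The non-zero weights of $T$ are Galois conjugate, so they have the same length. Hence the constituents of $T$ are minuscule or quasi-minuscule. We deduce that the stabilizer of $(\wedge^*T)^G$ exceeds $G$ at most by central elements. To remove these, we use the integrality of Newton polygons and the Tate conjecture for abelian varieties over finite fields. This gives Theorem \ref{B}.

For Theorem \ref{C}, we study pairs of surfaces whose monodromy groups share a simple factor. Under the hypothesis of the theorem, either their transcendental motives are isomorphic over $\ol\Q_\ell$, or both are ordinary. In the second case we use canonical liftings.

\subsection{Outline of this paper}

Section \ref{KS} introduces the Kuga--Satake abelian varieties and the groups to be compared. Section \ref{Frob} treats Frobenius tori and proves Theorem \ref{A}. Section \ref{derived} determines the derived group. Theorems \ref{B} and \ref{C} are proved in Sections \ref{powers} and \ref{products}.

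\subsection{Notation}

Fix $\ell\neq p$ and put $\Lambda=\ol\Q_\ell$. Unless stated otherwise, cohomology is taken over $\ol k$ with coefficients in $\Lambda$. A class is \emph{algebraic} if it is a $\Lambda$-linear combination of cycle classes over $\ol k$. It is a \emph{Tate class} if it is fixed by an open subgroup of the Galois group. By the usual trace argument, it suffices to show that Tate classes are algebraic. We therefore replace $k$ by finite extensions freely.

Let $\ol K$ be an algebraic closure of $W(\ol k)[1/p]$. It has the cardinality of $\C$, and we fix an isomorphism $\ol K\cong\C$. Let $\ol\Q\subset\ol K$ be the field of algebraic numbers, $v$ the induced $p$-adic valuation, $\Gamma=\Gal(\ol\Q/\Q)$, and $\Gamma_p$ the decomposition group of $v$. We also fix an embedding $\ol\Q\subset\Lambda$.

A \emph{constituent} of a semisimple representation is an irreducible summand. We write $\mathbf n$ for the standard representation of $\mathfrak{sl}_n$ or its dual, and $\boxtimes$ for the tensor product of representations of different simple factors.

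\section{Kuga--Satake abelian varieties in characteristic $p$}\label{KS}

In this section we recall the results we use and transfer the Kuga--Satake correspondence to characteristic $p$.

\subsection{Known results on algebraic cycles}

\begin{thm}[Tate, Zarhin, Mori; see \cite{Za14}]\label{TZ}
Let $A,A'$ be abelian varieties over $k$. The Galois representation $H^1(A)$ is semisimple, and every Galois equivariant map $H^1(A')\to H^1(A)$ comes from $\Hom(A,A')\otimes\Lambda$.
\end{thm}

Let $Y$ be a projective $K3$ surface over $\C$, and $T_Y\subset H^2(Y,\Q(1))$ its transcendental part. The Kuga--Satake abelian variety $B$ has $H^1(B,\Q)=\Cl(T_Y)$, the Clifford algebra. The grading and the right multiplications come from $\End(B)\otimes\Q$. The group $\GSpin(T_Y)$ acts by left multiplication, and multiplies a polarization of $B$ by the spinor norm.

\begin{thm}\label{input}
\begin{enumerate}
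\item (\cite{OKS}) Left multiplication $T_Y\to\End(H^1(B,\Q))$ is induced by an algebraic cycle on $Y\times B\times B$.
\item (\cite{OCM}, with \cite{Mi99,Mi02}; see also \cite[Theorems 3.1 and 3.6]{Mi26}) The Tate conjecture holds for abelian varieties over finite fields, and the Hodge standard conjecture holds for abelian varieties in every characteristic.
\item (\cite{OPr}) The Hodge conjecture holds for every product of projective $K3$ surfaces over $\C$.
\end{enumerate}
\end{thm}

Part (1) is stated in \cite{OKS} for the even Clifford algebra, where $t\in T_Y$ acts by $x\mapsto txt_0$ for a fixed anisotropic vector $t_0$. The form above follows from $\Cl=\Cl^+\oplus\Cl^+t_0$.

\subsection{Specialization of the Kuga--Satake correspondence}\label{special}

Let $X$ be a $K3$ surface over $k$. Let $T\subset H^2(X)(1)$ be the orthogonal complement of the divisor classes. Thus $\dim T=22-\rho\le21$, where $\rho$ is the geometric Picard number.

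By \cite{De81}, the surface $X_{\ol k}$ has a projective lifting over the ring of integers of a finite extension $K$ of $W(\ol k)[1/p]$. Let $Y$ be its generic fiber over $\ol K\cong\C$. After enlarging $K$, we may assume that $B$, its endomorphisms, and the cycle of Theorem \ref{input} (1) are defined over $K$.

\begin{lem}
After a further finite extension of $K$, the abelian variety $B$ has good reduction.
\end{lem}

\begin{proof}
The inertia group $\Gal(\ol K/K)$ acts trivially on $T_Y\otimes\Lambda$. Hence its action on $\Cl(T_Y)\otimes\Lambda$ commutes with left and right multiplications. So it acts through the center of the Clifford algebra, which consists of semisimple elements. By Grothendieck's monodromy theorem its image is finite. Now apply the N\'eron--Ogg--Shafarevich criterion.
\end{proof}

Let $A$ be the reduction of $B$, and put $H=H^1(A)=\Cl(T_Y)\otimes\Lambda$. We have $T\subset T_Y\otimes\Lambda$, and the orthogonal complement is spanned by divisor classes on $X_{\ol k}$. So $H$ is a free left $\Cl(T)$-module. By specialization of cycles, left multiplication
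\[
\kappa\colon T\longrightarrow\End(H)
\]
is algebraic. So are the maps $\wedge^mT\to\End(H)$ obtained from it by antisymmetrization. Up to a non-zero scalar, these maps are isometric embeddings for the form $\Tr(xy)$, as one sees on an orthogonal basis. Taking adjoints, we see that \emph{they have algebraic left inverses}.

\subsection{The monodromy group and the motivic Galois group}

Let $X_1,\dots,X_n$ be $K3$ surfaces over $k$, of heights $h_i$. Choose liftings, and define $T_i,A_i,H_i,\kappa_i$ as above. We may assume that the $A_i$ and the cycles above are defined over $k$. We omit the index when only one surface is involved.

Let $G\subset\prod\GL(H_i)$ be the identity component of the Zariski closure of the image of the Galois group. It is reductive by Theorem \ref{TZ}, and its invariants are the Tate classes. Let $M\subset\prod\GL(H_i)$ be the group fixing all algebraic tensors; its action on Tate twists is determined by the polarizations. Then $G\subset M$.

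An element of $M$ commutes with the grading and the right multiplications on $H_i$. So it acts as left multiplication by an even element of the Clifford algebra. This element normalizes $T_i$ and centralizes the orthogonal complement of $T_i$ in $T_{Y_i}\otimes\Lambda$. Therefore
\begin{equation}\label{spin}
G\subset M\subset\Big\{(g_i)\in\prod\GSpin(T_i)\ \Big|\ \text{the $g_i$ have the same spinor norm}\Big\}.
\end{equation}

By Theorem \ref{input} (2) and \cite{Kl}, homological and numerical equivalence agree on abelian varieties over $\ol k$. Hence their homological motives form a semisimple Tannakian category over $\Q$ \cite{Ja}. In particular $M$ is reductive, and every $M$-invariant class is algebraic. By a \emph{motive} we mean an object of the subcategory generated by the $A_i$, or its realization. By Section \ref{special}, each $T_i$ is a motive with coefficients in $\Q$.

\begin{lem}\label{forms}
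\begin{enumerate}
\item Every element of $(\wedge^*T)^G$ is algebraic. In particular $T^G=0$.
\item Every element of $\End_G(T)$ is obtained from $(\wedge^*T)^G$ by tensor products, contractions and linear combinations. In particular it is algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of such an element in $\End(H)$ is algebraic by Theorem \ref{TZ}. Apply the algebraic left inverse. An algebraic class in $T$ is zero by the definition of $T$.

(2) The skew-adjoint elements of $\End_G(T)$ form $(\wedge^2T)^G$. As an algebra with involution, $\End_G(T)$ is a product of algebras $\End(V)$, with $V$ orthogonal or symplectic, and $\End(V)\times\End(V^\vee)$. So its self-adjoint part is spanned by self-adjoint idempotents. Such an idempotent is the orthogonal projector onto a non-degenerate submodule $T'$, say of dimension $m$. A generator $\omega$ of $\wedge^mT'$ is invariant because $G$ is connected. Contracting $m-1$ pairs of indices in $\omega\otimes\omega$ gives a non-zero multiple of the projector.
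\end{proof}

\section{Frobenius tori and the product of two $K3$ surfaces}\label{Frob}

In this section we describe the weights of $T$ and prove Theorem \ref{A}.

\subsection{Weights and slopes}

Spread out the $X_i$ and $A_i$ over a smooth variety $S$ over a finite field, with function field $k$. Shrink $S$ so that the heights are constant. By Serre's theorem on Frobenius tori (\cite{Se}; see \cite[Section 4.2]{DA} for function fields), there is a closed point $s\in S$ such that a power $F$ of its geometric Frobenius generates a Zariski dense subgroup of a maximal torus of $G$. Say $F$ is the Frobenius over $\F_q$; we enlarge $\F_q$ freely.

Let $\Xi$ be the character group of this torus. The map $\lambda\mapsto\lambda(F)$ identifies $\Xi$ with the subgroup of $\ol\Q^\times$ generated by the eigenvalues of $F$ on $\bigoplus H_i$. Thus $\Gamma$ acts on $\Xi$. Define
\[
\nu\colon\Xi\longrightarrow\Q,\qquad \nu(\lambda)=v(\lambda(F))/v(q).
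\]
This homomorphism is $\Gamma_p$-invariant. The \emph{slopes} of a representation $U$ are the values of $\nu$ on its weights. We write $U^+$ and $U^-$ for the parts of positive and negative slope.

\begin{lem}\label{slopes}
\begin{enumerate}
\item If $\nu(\gamma\lambda)=0$ for all $\gamma\in\Gamma$, then $\lambda=0$.
\item If $X$ is supersingular, then $T=0$. Otherwise the non-zero slopes of $T$ are $1/h$ and $-1/h$, each with multiplicity $h$. The weights of $T^+$ form one $\Gamma_p$-orbit. The non-zero weights of $T$ form one $\Gamma$-orbit and have equal multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $\lambda(F)$ is a unit, and all its complex absolute values are equal. So it is a root of unity. But $\Xi$ is torsion-free.

(2) This is well known; compare \cite[Theorem 1]{Ta16}. The slopes of $H^2(X)(1)$ are those of $H^2_{\mathrm{cris}}(X_s)(1)$. In the supersingular case they vanish, so $T=T^G=0$ by (1). Otherwise the part of positive slope has slope $1/h$ and rank $h$, so it is a simple isocrystal. Hence the eigenvalues of $F$ on it are conjugate over $\Q_p$. Complex conjugation acts on the weights of $T$ by $-1$. So, by (1), every non-zero weight has a conjugate of positive slope. The multiplicities are equal because the characteristic polynomial of $F$ has rational coefficients.
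\end{proof}

\begin{lem}\label{integral}
Let $L\subset\ol\Q$ be a number field and put $f=[L_v:\Q_p]$. Let $R$ be a motive with coefficients in $L$, with weight multiplicities $m(\lambda)$.
\begin{enumerate}
\item Applying $\gamma\in\Gamma$ to the coefficients of the projector defining $R$ transforms the weights by $\gamma$.
\item If a set $O$ of weights is stable under $\Gamma_p\cap\Gal(\ol\Q/L)$, then
\[
f\sum_{\lambda\in O}m(\lambda)\nu(\lambda)\in\Z.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Up to a Tate twist, $R$ is cut out by a correspondence $e$, with coefficients in $L$, on a product of the $A_i$. Specialize $e$ to $s$. The traces of the $e^aF^b$ are given by intersection numbers. This proves (1), and shows that these traces are the same in $\ell$-adic and in crystalline cohomology.

Tensor the crystalline cohomology with $L_v$ over $\Q_p$, and take the generalized eigenspace of $e$ for the eigenvalue $1$. It is an isocrystal with an action of $L_v$, on which $F$ has the same characteristic polynomial as on $R$. The factor of this polynomial belonging to $O$ has coefficients in $L_v$, so it cuts out a subisocrystal. The number in (2) is the sum of the slopes of this subisocrystal, which is an integer.
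\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{two}

\begin{prop}\label{common}
Suppose that $T_1$ and $T_2$ have a non-zero weight in common. Then there is an algebraic isometry $T_1\cong T_2$, we have $h_1=h_2$, and the $G$-modules $H_1$ and $H_2$ have the same constituents.
\end{prop}

\begin{proof}
By Lemma \ref{slopes} (2), the two modules have the same set of non-zero weights. This set determines the height, and then the common multiplicity. Hence the characters of $T_1$ and $T_2$ differ by a multiple of the trivial character. Since $T_1^G=T_2^G=0$, the two $G$-modules are isomorphic. As $\Lambda$ is algebraically closed, there is a $G$-equivariant isometry $\phi\colon T_1\to T_2$.

Using $\phi$, we obtain two homomorphisms $G\to\GSpin(T_2)$. They induce the same action on $T_2$ and have the same spinor norm, by (\ref{spin}). So they differ by a sign, and they are equal because $G$ is connected. Since $H_i$ is a free $\Cl(T_i)$-module, there is a $G$-isomorphism $\Phi\colon H_1^{\oplus a}\to H_2^{\oplus b}$, for suitable $a,b\geq1$, such that
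\[
\kappa_2(\phi(t))=\Phi\,\kappa_1(t)\,\Phi^{-1}\qquad(t\in T_1).
\]
Both $\Phi$ and $\Phi^{-1}$ are algebraic by Theorem \ref{TZ}, and $\kappa_2$ has an algebraic left inverse. Hence $\phi$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The cohomology of $X_i$ is the sum of $T_i(-1)$ and a space spanned by algebraic classes. In the degrees under consideration, a K\"unneth component has at most two factors of degree $2$. So it suffices to treat the Tate classes in $T_1$ and in $T_1\otimes T_2$. There are none in $T_1$. If $\Hom_G(T_1,T_2)\ne0$, then $T_1$ and $T_2$ share a non-zero weight. By Proposition \ref{common}, every element of $\Hom_G(T_1,T_2)$ is then the composite of an element of $\End_G(T_1)$ with an algebraic isometry. It is algebraic by Lemma \ref{forms}.
\end{proof}

\section{The stabilizer of the invariant alternating forms}\label{derived}

In this section we fix one of the surfaces and assume $T\ne0$. Let $\ol G$ and $\ol M$ be the images of $G$ and $M$ in $\SO(T)$, and put $\g=\Lie\ol G{}^{\der}$. Let $G^*\subset\SO(T)$ be the subgroup fixing every element of $(\wedge^*T)^G$. By Lemma \ref{forms}, we have
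\[
\ol G\subset\ol M\subset G^*,
\]
and $G^*$ commutes with $\End_G(T)$. In particular $G^*$ preserves every $G$-submodule of $T$.

\subsection{The constituents of $T$}

We call an irreducible representation \emph{minuscule} if its weights form one orbit under the Weyl group. It is then a tensor product of a character and of minuscule representations of some simple factors. We call it \emph{quasi-minuscule} if its highest weight is the highest short root of one simple factor.

\begin{lem}\label{minuscule}
Every constituent $U$ of $T$ is minuscule or quasi-minuscule. In the first case, the simple factors acting on $U$ are classical. In the second case, $U$ is orthogonal and is one of the following: the standard representation of $\mathfrak{so}_{2m+1}$ with $m\ge1$; the $7$-dimensional representation of $G_2$; the adjoint representation of $\mathfrak{sl}_3$ or $\mathfrak{sl}_4$; the $14$-dimensional constituent of the exterior square of the standard representation of $\mathfrak{sp}_6$.
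\end{lem}

\begin{proof}
The trace form of $\bigoplus H_i$ defines a positive definite inner product on $\Xi\otimes\Q$. It is invariant under $\Gamma$ and under the Weyl group. By Lemma \ref{slopes}, all non-zero weights of $T$ have the same length. A dominant weight of $U$ other than the highest weight is strictly shorter, so it is zero.

If zero is a weight, then the highest short root of any simple factor acting on $U$ is a weight. It must therefore be the highest weight. The remaining assertions follow from $\dim U\le21$.
\end{proof}

\subsection{The derived group}

\begin{prop}\label{stabilizer}
We have $G^*=\ol G{}^{\der}\cdot Z$, where each $z\in Z$ acts on each constituent $U$ by a scalar $z_U$. This scalar depends only on the isomorphism class of $U$, and $z_{U^\vee}=z_U^{-1}$.
\end{prop}

\begin{proof}
Write $T$ as an orthogonal sum of submodules $T^{(a)}$. We can arrange that each is either an orthogonal constituent $U$, or a sum $U\oplus U^\vee$ of two isotropic constituents. We first show that $G^*$ acts by inner automorphisms on the image $\g_U$ of $\g$ in $\mathfrak{gl}(U)$. Let $\s$ be the image of $\Lie G^*$ in $\mathfrak{gl}(U)$.

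\emph{Step 1: $U$ is minuscule.} Let $\h$ be a simple factor of $\g_U$. There is a fundamental coweight $\xi\in\h$ with exactly two eigenvalues on $U$, and they differ by $1$. Indeed, take the first node in type $A$ and for spin representations, and the last node for the standard representations in types $C$ and $D$. Let $U=U'\oplus U''$ be the eigenspace decomposition, with the larger eigenvalue on $U'$. The element $\xi$ grades $\mathfrak{gl}(U)$, $\s$ and $\h$ in degrees $-1,0,1$.

If $U$ is isotropic, put $R=\wedge^{\dim U'}U$. If $U$ is orthogonal, then $U'$ and $U''$ are maximal isotropic, and we let $R\cong\wedge^*U''$ be the spin module. In both cases $\End(R)\subset\wedge^*T$. Hence every $\Lie\ol G$-submodule of $R$ is stable under $G^*$. (In the orthogonal case $G^*$ fixes $\det U$, and it acts on $R$ up to sign.)

The highest eigenspace of $\xi$ on $R$ is spanned by one vector $w$. The map $x\mapsto xw$ is injective on the part of degree $-1$ of $\mathfrak{gl}(U)$ in the isotropic case, and of $\mathfrak{so}(U)$ in the orthogonal case. Let $V\subset R$ be the irreducible submodule generated by $w$. Its second highest eigenspace is $\h_{-1}w$. Since $\s_{-1}w\subset V$, we get $\s_{-1}=\h_{-1}$. The same argument with $-\xi$ gives $\s_1=\h_1$. As $\h$ is generated by $\h_{\pm1}$, it is an ideal of $\s$.

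This holds for every $\h$. By Schur's lemma $[\s,\s]=\g_U$, so $G^*$ normalizes $\g_U$. The diagram automorphism induced by an element of $G^*$ fixes the highest weights of $U$ and $V$. The highest weight of $V$ is a positive multiple of the fundamental weight at the node of $\xi$. So the automorphism preserves $\h$, and it fixes both this node and the node of $U$. In type $A$ it thus fixes an end of the diagram, and in type $D$ it fixes two ends. Hence it is trivial.

\emph{Step 2: $U$ is quasi-minuscule.} We note that
\begin{equation}\label{odd}
\wedge^*U\text{ contains a non-zero $G$-invariant of odd degree.}
\end{equation}
If $\dim U$ is odd, take $\det U$. If it is even, the two half-spin modules have the same character for $\g_U$, because $U$ has a zero weight. An isomorphism between them is an odd invariant element of $\Cl(U)$.

For $\mathfrak{so}_{2m+1}$ there is nothing to prove. The group $G_2$ is the stabilizer in $\SO_7$ of its invariant $3$-form. For the two adjoint representations, $G^*$ fixes the Killing form and the $3$-form $\Tr([x,y]z)$, so it acts on $U$ by Lie algebra automorphisms. It also fixes the antisymmetrization of $\Tr(x_1\cdots x_5)$. This form is non-zero and changes sign under the outer automorphism $x\mapsto-x^{\mathrm t}$.

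For $\mathfrak{sp}_6$, the module $\mathfrak{so}(U)=\wedge^2U$ is the sum of $\mathfrak{sp}_6$ and an irreducible module of dimension $70$. So $\s$ is $\mathfrak{sp}_6$ or $\mathfrak{so}_{14}$. The second possibility is excluded by (\ref{odd}), and $\mathfrak{sp}_6$ has no outer automorphisms.

\emph{Step 3: comparison of the summands.} Suppose that a simple factor $\h$ acts non-trivially on $T^{(a)}$ and $T^{(b)}$, with $a\ne b$. The isomorphism between its two images extends to a $G$-equivariant map $\wedge^2T^{(a)}\to\wedge^2T^{(b)}$. This map is an invariant in $\wedge^2T^{(a)}\otimes\wedge^2T^{(b)}\subset\wedge^4T$, so it commutes with $G^*$.

Hence $G^*$ normalizes $\g$ and acts on it by inner automorphisms. Let $Z$ be the centralizer of $\g$ in $G^*$. It preserves the constituents, commutes with $\End_G(T)$, and preserves the quadratic form. The assertions follow from Schur's lemma.
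\end{proof}

We say that $\nu$ is \emph{non-zero on} a simple factor if it is non-zero on one of its roots.

\begin{cor}\label{Galois}
\begin{enumerate}
\item The subspace $\g\subset\wedge^2T$ is a motive with coefficients in $\Q$. The group $\Gamma$ permutes the simple factors of $\g$, and each of them has a conjugate on which $\nu$ is non-zero.
\item The group $\Gamma$ permutes the isomorphism classes of constituents of $T$ transitively, preserving multiplicities. The group $\Gamma_p$ is transitive on those with $U^+\ne0$.
\item If a constituent $U$ has $U^+\ne0$ and $U^-\ne0$, then $\dim U^+=\dim U^-$ and $\ol G$ is semisimple.
\item If a constituent of dimension $>1$ has only one slope, then this slope is $0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The reductive group $\ol M$ is the stabilizer of finitely many classes of algebraic cycles. So $\Lie\ol M$ is the kernel of a morphism of motives with source $\wedge^2T$. By Proposition \ref{stabilizer}, the image of its bracket is $\g$. By Lemma \ref{integral} (1), the group $\Gamma$ preserves the set of roots of $\g$. It acts by isometries, so it permutes the simple factors. The last assertion is Lemma \ref{slopes} (1).

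(2) By (1) and Weyl's character formula, $\Gamma$ permutes the irreducible characters of $\ol G$. It fixes the character of $T$. By Lemma \ref{minuscule}, a constituent is determined by any one of its non-zero weights. Now use Lemma \ref{slopes} (2).

(3) By (2), the dual $U^\vee$ is $\Gamma_p$-conjugate to $U$, and so is every constituent with a non-zero slope. Hence $\dim U^+=\dim U^-$, and $\nu(\det U_1)=0$ for every constituent $U_1$. By Lemma \ref{slopes} (1) all these determinants are trivial. So the center of $\ol G$ is finite.

(4) Otherwise every constituent has only one slope, by (2). Then $\nu$ vanishes on all roots of $\g$, which contradicts (1).
\end{proof}

\section{The Tate conjecture for powers of a $K3$ surface}\label{powers}

In this section we deal with the central subgroup $Z$ and prove Theorem \ref{B}.

\subsection{Constant motives}

Call a representation of $M$ \emph{constant} if it admits an algebraic embedding into a sum of Tate twists of cohomology groups of abelian varieties defined over $\ol\F_p$. The constant representations are those of a quotient $M/M'$. By Theorem \ref{input} (2), the reductive groups $G$ and $M$ have the same invariants in every constant representation. Therefore $M=G\cdot M'$. Consider the assertion
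\begin{equation}\tag{$*$}
\text{the image of $M'$ in $\textstyle\prod\SO(T_i)$ is contained in the image of $G^{\der}$.}
\end{equation}
If $(*)$ holds, then $G$ and $M$ have the same image in $\prod\SO(T_i)$. By the K\"unneth formula, \emph{the Tate conjecture then holds for every product of powers of the $X_i$}.

The image of $M'$ is determined by the constant objects in the tensor category generated by the $T_i$. So $(*)$ does not depend on the chosen liftings. It is also unchanged if $G$ and $M$ are formed from a larger family of surfaces.

\subsection{The case of semisimple monodromy}

We return to the notation of Section \ref{derived}.

\begin{prop}\label{semisimple}
If $\ol G$ is semisimple, then $G^*=\ol G$.
\end{prop}

\begin{proof}
Let $z\in Z$. The central characters $\omega_U$ of the constituents generate the character group of the center of $\ol G$. So it suffices to show that the $z_U$ satisfy every relation satisfied by the $\omega_U$. By Corollary \ref{Galois} (2), all constituents have the same dimension and fall under the same one of the following three cases.

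\emph{They are quasi-minuscule.} Then $z_U=\pm1$, and $z_U=1$ by (\ref{odd}).

\emph{They are minuscule and self-dual.} Then $z_U^2=1$. A minuscule representation is determined by its central character, so the $\omega_U$ are distinct and of order $2$. Any further relation therefore involves at least three constituents, and forces $\dim U\le7$.

If only one simple factor acts on $U$, it is then of type $A_1$, $C_2$, $C_3$ or $A_3$. Each of these has a unique non-trivial self-dual minuscule representation. So different constituents belong to different factors, and there is no further relation.

Otherwise $U=\mathbf2\boxtimes\mathbf2$. Regard the isomorphism classes of constituents as the edges of a graph whose vertices are the simple factors. The further relations are generated by the cycles of this graph. The tensor product of the constituents along a cycle is a subspace of $\wedge^*T$ containing a non-zero invariant. Hence the product of the corresponding $z_U$ is $1$.

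\emph{They are minuscule and not self-dual.} Then $d=\dim U\le10$, and $z_U^d=1$ because $\det U$ is invariant. If $U=\mathbf d$, then different dual pairs belong to different factors and $\omega_U$ has order $d$, so we are done. Otherwise $T=U\oplus U^\vee$, and the possibilities are as follows:
\[
\begin{array}{c|ccccc}
U&\mathbf2\boxtimes\mathbf3&\mathbf2\boxtimes\mathbf5&\mathbf2\boxtimes\mathbf4&\mathbf3\boxtimes\mathbf3&\wedge^2\mathbf5\\ \hline
\text{order of }\omega_U&6&10&4&3&5
\end{array}
\]
The first two are settled by $z_U^d=1$.

A self-dual constituent of $\wedge^jU$ also occurs in $\wedge^{d-j}U$. It gives an invariant in $\wedge^jU^\vee\otimes\wedge^{d-j}U\subset\wedge^*T$, so that $z_U^{d-2j}=1$. For $\mathbf2\boxtimes\mathbf4$, take $j=2$ and the constituent $\mathrm{Sym}^2\mathbf2\boxtimes\wedge^2\mathbf4$. For $\mathbf3\boxtimes\mathbf3$, take $j=3$ and the product of the two adjoint representations. We get $z_U^4=1$ and $z_U^3=1$ respectively.

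The last case does not occur. Let $x_1\ge\dots\ge x_5$ be the slopes of $\mathbf5$. They have sum $0$ and are not all zero, and $x_a+x_b\in\{0,\pm1/h\}$ for $a\ne b$. Hence $x_1+x_2=1/h$, $x_4+x_5=-1/h$, and $x_3=0$. So the slopes are $(1/h,0,0,0,-1/h)$, which gives $h=\dim T^+=6$. Exactly one root then has slope $1/3$. This contradicts Lemma \ref{integral} for the motive $\g$.
\end{proof}

\subsection{The case of non-semisimple monodromy}

\begin{lem}\label{unitary}
If $\ol G$ is not semisimple, then no constituent $U$ is self-dual, and $\ol G{}^{\der}$ maps onto $\SL(U)$ for every $U$.
\end{lem}

\begin{proof}
The endomorphisms of the motive $T$ form a semisimple $\Q$-algebra. By Lemma \ref{forms}, its tensor product with $\Lambda$ is $\End_G(T)$. Hence the eigenspaces in $T$ of a maximal \'etale subalgebra are irreducible. Choose such an eigenspace $U$ with $U^+\ne0$. By Corollary \ref{Galois} (2), it suffices to treat this $U$.

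It is a motive with coefficients in the field $L$ of values of its eigencharacter. This character has $f=[L_v:\Q_p]$ conjugates under $\Gamma_p$, and their eigenspaces have the same slopes by Lemma \ref{integral} (1). Therefore
\begin{equation}\label{degree}
f\cdot\dim U^+\le h.
\end{equation}

By Corollary \ref{Galois} (3), we have $U^-=0$. So $U$ is not self-dual. It is therefore minuscule, of dimension $d\le10$. Assume $d>1$. Since $U$ has at most two slopes, $\nu$ is non-zero on at most one of the simple factors acting on $U$. By Corollary \ref{Galois} (1) and (2), every simple factor acting on $U$ is conjugate to such a factor. So they all have the same type. If $\g$ does not map onto $\mathfrak{sl}(U)$, then as a $\g$-module $U$ is self-dual with $d\ge4$, or $\mathbf3\boxtimes\mathbf3$, or $\wedge^2\mathbf5$.

In these three cases, consider respectively
\[
U^{\otimes2},\qquad U^{\otimes3},\qquad U\otimes\wedge^2V,
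\]
where $V$ is the $5$-dimensional constituent of $\mathrm{Sym}^2U$. These are motives with coefficients in $L$; for the third, note that $V$ is an eigenspace of the Casimir operator. They have degree $j=2,3,5$ in $U$. In each of them the $\g$-invariants form a line, which is again a motive with coefficients in $L$. Its weight $\chi$ satisfies $d\chi=j\det U$. By (\ref{degree}),
\[
0<f\nu(\chi)=\frac jd\cdot\frac{f\dim U^+}{h}\le\frac jd<1.
\]
This contradicts Lemma \ref{integral}.
\end{proof}

\begin{thm}\label{single}
Assertion $(*)$ holds for a single $K3$ surface. Consequently Theorem \ref{B} holds.
\end{thm}

\begin{proof}
By Proposition \ref{semisimple}, we may assume that $T\neq0$ and that $\ol G$ is not semisimple.

We claim that the subspace $H^c\subset H$ of $G^{\der}$-invariants is constant. By Theorem \ref{TZ}, the constituents of $H^1$ of a simple abelian variety over $\ol k$ all have the same dimension. This dimension is $1$ exactly when the abelian variety has complex multiplication. Such an abelian variety is isogenous to one defined over $\ol\F_p$, by a theorem of Grothendieck \cite{Oo}. This proves the claim.

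Choose one isotypic component of $T$ from each dual pair. Let $W$ be their sum and $W'$ the sum of the others. These are complementary maximal isotropic subspaces. Let $w'\in\Cl(T)$ be the product of a basis of $W'$. It is killed by left multiplication by $\mathfrak{sl}(W')$, so $w'H\subset H^c$. Moreover $cw'\ne0$ for every non-zero $c\in\wedge^*W$. Hence left multiplication gives an $M$-equivariant injection
\[
(\wedge^*W)^{G^{\der}}\hookrightarrow\End(H^c).
\]
So $M'$ fixes $(\wedge^*W)^{G^{\der}}$, for every choice of $W$.

Write the image of an element of $M'$ as $gz$, with $g\in\ol G{}^{\der}$ and $z\in Z$. Then $z$ fixes these invariants too. Thus $z_U^{\dim U}=1$ for every $U$.

Also $z_{U_1}z_{U_2}=1$ whenever $U_1$ and $U_2$ are dual as $\g$-modules. This is clear if they are dual as $G$-modules. If they are isomorphic as $G$-modules, they have dimension at most $2$ by Lemma \ref{unitary}, and it follows from $z_U^{\dim U}=1$. In the remaining case, $U_1\otimes U_2\subset\wedge^2W$ for some $W$.

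By Lemma \ref{unitary}, the simply connected cover of $\ol G{}^{\der}$ is a product of groups $\SL(U)$. The relations just proved say that $z$ comes from its center.
\end{proof}

\section{The Tate conjecture for products of $K3$ surfaces}\label{products}

In this section we prove Theorem \ref{C}. We say that $X_i$ and $X_j$ are \emph{linked} if some simple factor $\h$ of $\Lie G$ acts non-trivially on both $T_i$ and $T_j$. By Corollary \ref{Galois}, the same is then true of every member of the $\Gamma$-orbit $I$ of $\h$.

\subsection{Ordinary surfaces}

\begin{prop}\label{ordinary}
If all the $X_i$ are ordinary, then $(*)$ holds.
\end{prop}

\begin{proof}
We use the canonical liftings. All line bundles extend to them \cite[Proposition 1.8]{Ny}, so $T_i=T_{Y_i}\otimes\Lambda$. Let $\mathbf G$ be the Mumford--Tate group of $B=\prod B_i$, with scalars extended to $\Lambda$.

\emph{Step 1: we have $G\subset\mathbf G$, and the two groups have the same commutant on $\bigoplus H_i$.} By \cite[Theorem C]{Ta20}, the $\Gal(\ol K/K)$-module $T_{Y_i}\otimes\Q_p$ is the sum of $\Q_p(1)$, $\Q_p(-1)$ and a trivial module. The action on $H^1(B_i,\Q_p)$ factors through $\GSpin$, and its spinor norm is the character of $\Q_p(-1)$. These data determine the action up to sign. So, after enlarging $K$, the module $H^1(B_i,\Q_p)$ is a sum of copies of $\Q_p$ and $\Q_p(-1)$.

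By Tate's full faithfulness theorem, the $p$-divisible group of the abelian scheme extending $B_i$ is isogenous to a sum of copies of $\Q_p/\Z_p$ and $\mu_{p^\infty}$. By the Serre--Tate theorem,
\[
\Hom(B_i,B_j)\otimes\Q=\Hom(A_i,A_j)\otimes\Q.
\]
With Theorem \ref{TZ}, this gives the equality of commutants.

By Theorem \ref{input} (3) and specialization, the image of $M$ in $\prod\SO(T_i)$ is contained in that of $\mathbf G$. Since $\mathbf G$ contains the scalars, it is the identity component of the inverse image of its own image in the group on the right of (\ref{spin}). Hence $G\subset\mathbf G$.

\emph{Step 2: we have $G^{\der}=\mathbf G^{\der}$.} By Step 1 and Proposition \ref{stabilizer}, these groups have the same image in each $\SO(T_i)$. By \cite{Za83}, there are two possibilities. Either $T_i$ is an orthogonal sum of constituents $U$ with $\dim U\ge3$, and the image is $\prod\SO(U)$. Or $T_i$ is an orthogonal sum of spaces $U\oplus U^\vee$, and the image is $\prod\SL(U)$.

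An element of $\Lie\mathbf G^{\der}$ thus has a component $x_{i,\h}\in\h$ for each simple factor $\h$ of $\Lie G$ acting on $T_i$. We must show that $x_{i,\h}$ is independent of $i$. Suppose that $\h$ acts on $T_1$ and $T_2$. By the equality of commutants, it suffices to find, for each member of $I$, a common constituent of $H_1$ and $H_2$ on which it acts non-trivially. By Proposition \ref{common}, we are done if $T_1$ and $T_2$ have a common constituent.

Choose $\h\in I$ on which $\nu$ is non-zero. For $j=1,2$, let $U_j\subset T_j$ be the constituent with $U_j^+\neq0$. Since $h_j=1$, its slopes are $(1,0,\dots,0,-1)$ in the orthogonal case and $(1,0,\dots,0)$ in the other case. Every simple factor which acts on $T_j$ and on which $\nu$ is non-zero acts on $U_j$.

Suppose that $\h$ is not of type $A_1$. Choose the positive roots so that $\nu$ is dominant. In both cases $U_j$ is a fundamental representation of $\h$, and $\nu$ is the fundamental coweight at the same node. Hence $U_2=U_1\otimes\psi$ for a character $\psi$. Let $\gamma\in\Gamma$. The slopes of $\gamma U_j$ are
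\[
(0,\dots,0),\quad(1,0,\dots,0),\quad(0,\dots,0,-1),\quad\text{or}\quad(1,0,\dots,0,-1).
\]
As $\dim U_j\ge3$, no two of these lists are translates of each other. So $\nu(\gamma\psi)=0$ for all $\gamma$, and $U_1\cong U_2$.

Suppose that $\h$ is of type $A_1$. If $\nu$ is non-zero on a second member of $I$, then both $U_j$ are the representation $\mathbf2\boxtimes\mathbf2$ of these two factors, and we are done. Otherwise exactly one member of $I$ acts on $U_j$, because $\nu$ is non-zero on both factors when $U_j=\mathbf2\boxtimes\mathbf2$. By conjugation, the members of $I$ then correspond bijectively to the orthogonal summands of $T_j$. Such a summand is $\mathrm{Sym}^2\mathbf2$, or $\mathbf2\boxtimes\mathbf2$, or $U\oplus U^\vee$ with $\dim U=2$. In each case its spin module contains the representation $\mathbf2$ of the corresponding member of $I$. So $H_1$ and $H_2$ both contain $\boxtimes_{I}\mathbf2$, with the center of $\Lie G$ acting by half the spinor norm. This is the required constituent.

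\emph{Step 3: we have $G=\mathbf G$.} Let $\psi$ be a character of $\mathbf G$ which is trivial on $G$. Let $E$ be the center of $\End(B)\otimes\Q$. The isotypic components of $\bigoplus H_i$ are the eigenspaces $H_\sigma$, for $\sigma\colon E\to\ol\Q$. So a positive multiple of $\psi$ has the form $\sum n_\sigma\det H_\sigma$.

By Step 1, both $\nu(\det H_\sigma)$ and the Hodge number $\dim H_\sigma^{1,0}$ equal the multiplicity of $\sigma$ in the Tate module of the multiplicative part of the $p$-divisible group. Therefore
\[
\sum_\sigma n_\sigma\dim H^{1,0}_{\gamma\sigma}=0\qquad\text{for all }\gamma\in\Gamma.
\]
Thus all conjugates of $\psi$ vanish on the Hodge cocharacter. By the definition of the Mumford--Tate group, $\psi$ is trivial.

It follows that $G$, $M$ and $\mathbf G$ have the same image in $\prod\SO(T_i)$. In particular, the Tate conjecture holds for all products of ordinary $K3$ surfaces.

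\emph{Step 4: every character $\psi$ of this common image is constant.} By \cite[1.3.4]{De80}, the restriction of $\psi$ to an open subgroup of the Galois group comes from the Galois group of a finite field. It is therefore determined, up to a character of finite order, by $\psi(F)$. This number is a product of Frobenius eigenvalues on the spaces $H^2(X_{i,s})(1)$. So $\psi$ occurs, for an open subgroup, in a tensor product of these spaces.

Regard the ordinary surfaces $X_{i,s}$ as surfaces over a finite extension of $k$, and add them to the family. By Step 3, the resulting embedding of $\psi$ is algebraic. The motives $H^2(X_{i,s})(1)$ are constant, by Section \ref{special} applied over a finite field. Hence $\psi$ is constant. So the image of $M'$ lies in the kernel of every character, and $(*)$ follows.
\end{proof}

\subsection{Surfaces with $\rho\not\equiv2\pmod4$}

This condition says that $\dim T$ is not divisible by $4$.

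\begin{lem}\label{list}
Suppose that $4\nmid\dim T$ and $\g\ne0$. Then the constituents $U$ of $T$ are of one of the following types:
\begin{enumerate}
\item[(a)] quasi-minuscule, but not the adjoint representation of $\mathfrak{sl}_3$;
\item[(b)] the standard representation of $\mathfrak{so}_{2m}$, with $m\ge3$ odd;
\item[(c)] a twist of $\mathbf d$ by a character, with $d\ge3$ odd;
\item[(d)] $\mathbf3\boxtimes\mathbf3$, with $\ol G$ semisimple.
\end{enumerate}
In type (d), the two simple factors are $\Gamma$-conjugate, and the slopes of the two tensor factors are $\frac1{12}(2,-1,-1)$ and $\frac1{12}(1,1,-2)$.
\end{lem}

\begin{proof}
The integer $\dim T$ is a multiple of $\dim U$, and a multiple of $2\dim U$ if $U$ is not orthogonal. So either $U$ is orthogonal and $4\nmid\dim U$, or $U$ is not self-dual and $\dim U\in\{3,5,7,9\}$. A non-trivial self-dual minuscule representation has even dimension, so in the first case only one simple factor acts. The list now follows from Lemmas \ref{minuscule} and \ref{unitary}.

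In type (d), we have $T=U\oplus U^\vee$. If $\nu$ vanished on one factor, the other tensor factor would have slopes $(1/h,0,-1/h)$. Then $h=6$, and exactly one root would have slope $1/3$, contrary to Lemma \ref{integral}.

So $\nu$ is non-zero on both factors. As the slopes of $U$ lie in $\{0,\pm1/h\}$, each tensor factor has exactly two slopes, and they differ by $1/h$. The two lists must be $(2,-1,-1)/3h$ and $(1,1,-2)/3h$. Then $h=\dim T^+=4$, and each simple factor has exactly two roots of slope $1/4$. By Lemma \ref{integral}, the group $\Gamma_p$ must interchange the factors.
\end{proof}

\begin{prop}\label{linked}
Suppose that $X_1$ and $X_2$ are linked and that $4\nmid\dim T_1$.
\begin{enumerate}
\item If $4\nmid\dim T_2$, then $T_1\cong T_2$ as $G$-modules.
\item If $X_2$ is ordinary, then so is $X_1$.
\end{enumerate}
\end{prop}

\begin{proof}
When $4\nmid\dim T_j$, the simple factors acting on $T_j$ form one $\Gamma$-orbit, by Lemma \ref{list} and Corollary \ref{Galois} (2). This orbit is $I$.

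(1) By Proposition \ref{common}, it suffices to find a common constituent.

Suppose that one of the two, say $T_1$, has type (d). Then $I$ consists of two factors $\mathfrak{sl}_3$. If $T_2$ had type (c), its dimension would be divisible by $12$. So it has type (d), and the slopes given in Lemma \ref{list} determine its constituents.

Among types (a), (b) and (c), the only simple Lie algebra occurring twice is $\mathfrak{sl}_4=\mathfrak{so}_6$. Suppose that $T_1$ is its adjoint representation and that $T_2$ has type (b). Then $|I|=1$ and $T_2=U^{\oplus c}$, with $\dim U=6$ and $c$ odd. Put $m=\dim U^+$, so that $h_2=cm$, and compute the slopes of $T_1=\wedge^2U$.
\begin{itemize}
\item If $m=1$, the positive slope is $1/c$, with multiplicity $4$.
\item If $m=2$, there are two different positive slopes.
\item If $m=3$, the positive slope is $2/(3c)$, with multiplicity $3$.
\end{itemize}
Since $c$ is odd, each case contradicts Lemma \ref{slopes} (2). So $T_1$ and $T_2$ have the same type. In types (a) and (b), they then have a common constituent.

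In type (c), choose constituents with $U_2=U_1\otimes\psi$, and suppose that $\psi$ is not trivial. After conjugating by $\Gamma$, we may assume $\nu(\psi)\ne0$. The slopes of $U_2$ are a non-trivial translate of those of $U_1$. Hence there cannot be three distinct slopes, and by Corollary \ref{Galois} (4) there cannot be only one. By Corollary \ref{Galois} (3), the two slopes are not opposite, because $d$ is odd.

So $h_1=h_2=h$. After interchanging the indices if necessary, $U_1$ has slopes $1/h$ and $0$, and $U_2$ has slopes $0$ and $-1/h$. In both cases the multiplicities are $m$ and $d-m$, in this order.

Let $2c_j$ be the number of constituents of $T_j$, counted with multiplicity, on which a given member of $I$ acts. Since $\dim T_j=2c_jd|I|$, the integer $c_j$ is odd. Let $t\geq1$ be the number of members of $I$ on which $\nu$ is non-zero. Then $T_j$ has $c_jt$ constituents with a positive slope. They are $\Gamma_p$-conjugate to $U_1$ for $j=1$, and to $U_2^\vee$ for $j=2$. Therefore
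\[
mc_1t=h=(d-m)c_2t.
\]
This is impossible because $c_1$, $c_2$ and $d$ are odd.

(2) Since $h_2=1$, the roots of the members of $I$ have integral slopes. So $T_1$ does not have type (d). Choose a constituent $U\subset T_1$ with more than one slope. Its slopes are congruent modulo $\Z$. If $h_1>1$, they must be $\pm1/2$, and $h_1=2$. By Corollary \ref{Galois} (3), we get $\dim U=2\dim U^+\in\{2,4\}$. This contradicts Lemma \ref{list}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{proofC}

\begin{thm}\label{criterion}
Let $X_1,\dots,X_n$ be $K3$ surfaces over $k$. Assume that whenever $X_i$ and $X_j$ are linked, either both are ordinary or $T_i\cong T_j$ as $G$-modules. Then the Tate conjecture holds for every product of powers of the $X_i$.
\end{thm}

\begin{proof}
Consider the equivalence relation generated by being linked. Isomorphic modules $T_i$ have the same height. So each equivalence class consists either of ordinary surfaces or of surfaces with isomorphic $T_i$. Assertion $(*)$ holds for each class: in the first case by Proposition \ref{ordinary}, and in the second by Proposition \ref{common} and Theorem \ref{single}.

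Each simple factor of $\Lie G$ acts on the surfaces of only one class. Hence the image of $G^{\der}$ in $\prod\SO(T_i)$ is the product of its images for the separate classes. So $(*)$ holds for the whole family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $X_i$ is supersingular or can be defined over $\ol\F_p$, then $G^{\der}$ acts trivially on $T_i$. Such a surface is linked to no surface.

Suppose that $X_i$ and $X_j$ are linked and that $X_i$ is not ordinary. By hypothesis, $4\nmid\dim T_i$. By Proposition \ref{linked} (2), the surface $X_j$ is not ordinary either, so $4\nmid\dim T_j$. By Proposition \ref{linked} (1), we have $T_i\cong T_j$. Hence Theorem \ref{criterion} applies.
\end{proof}

\begin{rem}\label{open}
Here is a configuration outside Theorem \ref{criterion}. Suppose that $\Lie G^{\der}=\mathfrak{sl}_4$, that $T_1$ is the adjoint representation, and that $T_2=U\oplus U^\vee$, where $U$ has slopes $(\frac13,\frac13,\frac13,0)$. Both surfaces would have height $3$, and their Picard numbers would be $7$ and $14$. There is then a Tate class in $T_1\otimes T_2\otimes T_2$.

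The constituents of $H_1$ have dimension $64$, while those of $H_2$ are twists of exterior powers of $U$. Thus $\Hom(A_1,A_2)=0$, and Theorem \ref{TZ} gives no relation between the two motives. We can neither exclude this configuration nor prove that the class is algebraic.
\end{rem}

\end{document}
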